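# Hiding Tilted Coins in a Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given $n$ disks in three-dimensional space, each with its own radius and its own fixed orientation, and we want to translate them into a box of minimum volume so that no two of them cross. A constant-factor approximation is known for equal radii, and packing each size class separately gives a factor of $O(\log n)$ for arbitrary radii. We give a polynomial-time $O(\log\log n)$-approximation, which hides small disks in the gaps between larger ones. The result holds in every fixed dimension, for coins of positive thickness, and for arbitrary convex containers. We do not decide whether a constant factor is possible in general.

## 1 Introduction

The usual way to analyze a packing algorithm is to compare its container with the total volume of the objects and with their largest extents. In the plane, this yields a constant-factor approximation for packing convex polygons by translation into a container of minimum area [6]. In three dimensions, constant factors are known for axis-parallel boxes, and for convex polyhedra that may be rotated [7].

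For objects with arbitrary but fixed orientations, the comparison breaks down. A flat disk has no volume, and yet no bounded container holds translates of all unit disks, because stacked disks with different normals leave wedge-shaped gaps. Alt, Cabello, Cheong, Park, and Seiferth [5] proved this, gave a constant-factor approximation for unit disks, and left disks of different radii open. The new difficulty is that a gap between large disks can be used again by smaller disks with suitable normals. Their gaps can be used by still smaller disks, and so on.

We study this problem in the following form. Fix $d\ge2$. A *coin* in $\mathbb R^{d+1}$ is a right cylinder over a $d$-dimensional ball of radius $r$, with height between $0$ and $r$. A coin of height zero is a disk. A *packing* translates $n$ given coins so that their relative interiors are pairwise disjoint. The container is either an axis-parallel box or, in a second variant, any convex set. We write $\mathrm{OPT}$ for the infimum of the container volume.

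**Related work.** The algorithm of [5] works for unit disks in every fixed dimension, and stacks them along a short tour through their normals. Applying this idea to each size class separately gives a factor of $O(\log n)$, as we recall in Section 3. We know of no better previous bound for disks of arbitrary radii.

Aamand, Abrahamsen, and Bartlmae [1] recently obtained the first nontrivial guarantees for arbitrary convex polyhedra in three dimensions, with subpolynomial and polylogarithmic factors. Aamand et al. [2] give an $O(\log^2n)$-competitive online algorithm for unit disks, and show that arbitrary radii force a polynomial competitive ratio. For star-shaped polygons in the plane, Abrahamsen et al. [3] also meet a logarithmic barrier for algorithms that group objects by size.

Our starting point is the work of Alt et al. [4] on coins standing on a shelf. They reduce non-overlap to a lower bound on the distance between two footpoints, and they let small coins hide in the gaps between large ones. To analyze this, they give each coin a *support interval* and show that these intervals are disjoint in every placement. We follow this plan, with supports attached to the edges of spanning trees. These supports resemble the moats used in lower bounds for geometric tours [11]. We also use Fulkerson's correspondence between chain covers and matchings [10], and tour patching in the manner of Karp [12] and Arora [8].

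**Our results.** Section 2 replaces the coins by simpler objects and proves the analogue of the footpoint bound. In Section 3 we define supports and show that they are disjoint when all coins have the same size.

Supports of different sizes can overlap. In Section 4 we show that, for well-separated sizes, these overlaps tell us which coins can hide in which gaps. A maximum flow then finds a fractional hiding plan that leaves only $O(\mathrm{OPT})$ volume unhidden.

In Section 5 we turn this plan into a packing. This gives a constant factor for well-separated sizes, and a factor of $O(\log\log n)$ in general (Theorem 13).

## 2 Preliminaries

All implicit constants depend only on $d$. We use the real RAM with square roots, and we assume that the coins do not all lie in parallel hyperplanes. Given orthonormal axes $e_1,\dots,e_{d+1}$, let $X_i>0$ be the largest width of a coin in direction $e_i$, and let $Q=\prod_i[-X_i,X_i]$.

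**Lemma 1.** *We can choose the axes (the given ones, in the box variant) so that $\operatorname{vol}(C+\lambda Q)=O(\operatorname{vol}C)$ for every container $C$ and every constant $\lambda$. In particular, $\operatorname{vol}Q=O(\mathrm{OPT})$.*

*Proof.* If $C$ has its centroid at the origin, then $-C\subseteq(d+1)C$. So it suffices to show that $Q$ lies in a constant multiple of $C-C$. For a box we have $Q\subseteq C-C$.

In the convex variant, let $r$ be the largest radius, and take $e_1,\dots,e_d$ parallel to the face of a coin of that radius. Then $C-C$ contains the ball of radius $2r$ in their span. Every coin has diameter less than $4r$, so $X_ie_i\in2(C-C)$ for $i\le d$. Moreover, $C-C$ contains a vector of length less than $4r$ with last coordinate $X_{d+1}$, so $X_{d+1}e_{d+1}\in3(C-C)$. Hence $Q\subseteq(2d+3)(C-C)$. ∎

As in [5], we split the coins into $d+1$ families, according to the coordinate in which the normal has the largest absolute value. Fix one family, call its axis *vertical*, and write points as $(x,z)$ with $x\in\mathbb R^d$. Let $Z$ be the number $X_i$ of the vertical axis, and let $S$ be the smallest of the others.

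A coin of radius $r$ centered at the origin lies between its two face hyperplanes $z=b\cdot x\pm t$, where $\|b\|_\infty\le1$. Let $s$ be the number of the form $2^iS$ with $2r\le s<4r$. We replace the coin by the *plate*
$$\{(x,z): x\in[-s,s]^d,\ |z-b\cdot x|\le t\}$$
of *size* $s$ and *slope* $b$. Its *midplane* is $z=b\cdot x$, and its *core* is the cube $[-s/2,s/2]^d$. Both move with the plate. We measure slopes in the $\ell_1$-norm, written $\|\cdot\|$.

The plate contains the coin, and the projection of the coin lies in the interior of $[-s,s]^d$. All points of the plate have norm $O(r)$, so shrinking it by a constant factor $\lambda$ puts it in the relative interior of the coin. Take a packing of the coins in a container $C$ of volume at most $2\,\mathrm{OPT}$, and enlarge it by $\lambda$. We obtain pairwise disjoint plates in $\lambda C$. We call this the *reference packing*, and use it only in the analysis.

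Now divide all horizontal coordinates by $S$ and the vertical coordinate by $Z$. Plates remain plates, and their sizes become powers of two. Since the shrunken plates fit in the coins, there is a constant $c\ge1$ such that every plate satisfies
$$s\le c\qquad\text{and}\qquad s\|b\|+t\le c.\tag{1}$$
Let $V\ge1$ be the volume of the set of points within $\ell_\infty$-distance $c$ of a plate in the reference packing.

A *column* is a box of height $10c$ whose base is a cube of side $2s$, for a power of two $s\le c$. The *cost* of a set of columns is the total $d$-dimensional volume of their bases.

**Lemma 2.** *If the plates of each family can be packed into columns of cost $O(\alpha V)$, where $\alpha\ge1$, then the coins can be packed into a box of volume $O(\alpha\,\mathrm{OPT})$.*

*Proof.* The bases have sides that are powers of two. Taken in order of decreasing size, they therefore fill cubes of constant side without waste, except in the last cube. In the original coordinates we get $O(\alpha V)$ boxes with horizontal sides $O(S)$ and height $O(Z)$.

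A suitable constant multiple of $Q$ holds $\Omega(\operatorname{vol}Q/(S^dZ))$ of these boxes. By Lemma 1,
$$VS^dZ\le\operatorname{vol}(\lambda C+cQ)=O(\mathrm{OPT}).$$
So $O(1+\alpha\,\mathrm{OPT}/\operatorname{vol}Q)$ such multiples suffice for all families, and we put them in a row. ∎

The next lemma takes the place of the footpoint distance in [4].

**Lemma 3.** *Suppose that two disjoint plates have sizes $s\ge s'$ and slopes $b,b'$, and that both cores contain the point $q$. Then the vertical distance between their midplanes over $q$ is at least $s'\|b-b'\|/2$.*

*Proof.* Both plates extend over the cube $q+[-s'/2,s'/2]^d$. The difference between the heights of the midplanes is an affine function with gradient $b-b'$, and it has no zero in this cube. ∎

We build packings from walks in the space of slopes. A *step* $g$ between two different slopes has their distance as its *length* $|g|$. We also allow *loops*, which are steps of prescribed positive length from a slope to itself. For plates of size $s$, a step has *thickness* and *weight*
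$$\tau_g=s|g|,\qquad \mu_g=s^{d+1}|g|.$$

To *stack* a walk over a cube of side $2s$, we take one hyperplane for each vertex of the walk, with that vertex as its slope. Over the center of the cube, the height of these hyperplanes rises by $2\tau_g$ at each step $g$. The region over the cube between the two hyperplanes of $g$ is the *gap* of $g$.

**Lemma 4.** *The gap of $g$ has volume $2^{d+1}\mu_g$, and its height is everywhere between $\tau_g$ and $3\tau_g$. A walk $\Gamma$ whose vertices satisfy $s\|b\|\le c$ and whose loops have length at most $c/s$ can be cut into pieces and stacked in columns of cost $O(s^d+s^{d+1}|\Gamma|)$.*

*Proof.* The height of the gap is an affine function. It equals $2\tau_g$ at the center and deviates from this by at most $s|g|=\tau_g$. This proves the first claim.

Every step has length at most $2c/s$. Cut $\Gamma$ at vertices into $O(1+s|\Gamma|)$ pieces of length at most $4c/s$. In each piece, the center heights span at most $8c$, and each hyperplane deviates from its center height by at most $c$. So each piece fits in one column. ∎

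## 3 The Case of a Single Size

Consider the plates of one size $s$. Let $T$ be a minimum spanning tree of their slopes, with an arbitrary root. For each plate, attach a loop of length $\max\{t,1/n\}/s$ at its slope. We refer to the edges of $T$ and to these loops together as *links*. Doubling every link gives a closed walk $\Gamma$.

Once $\Gamma$ is stacked, we place each plate in the middle of one of the two gaps of its loop. Such a gap has parallel sides at vertical distance $2\max\{t,1/n\}$, so the plate fits. The cost is governed by the total weight of the links, which we now bound.

A link is *thin* if its thickness is at most $1/n$. Over all sizes there are at most $2n$ links, so the thin links have total weight $O(1)$. To each other link we assign a *support* in the reference packing.

For a loop $f$, let $v_f$ be its slope. Its support consists of the points over the core of its plate that lie within vertical distance $t/2=\tau_f/2$ of the midplane. This set has volume $\mu_f$.

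For an edge $e$, let $v_e$ be the endpoint farther from the root, and let $\delta_e$ be the power of two with $\delta_e<|e|\le2\delta_e$. The *cluster* $A_e$ is the vertex set of the component of $v_e$ after all edges longer than $\delta_e$ are deleted from $T$. Since $T$ is a minimum spanning tree, slopes in different components are more than $\delta_e$ apart.

Given $q\in\mathbb R^d$, consider the plates of size $s$ whose slope is in $A_e$ and whose core contains $q$. If there are any, let $P$ be the one with the highest midplane over $q$. The support of $e$ contains the points over $q$ whose height above this midplane lies in
$$(s\delta_e/4,\ s\delta_e/2].$$
We say that $P$ *carries* these points. The support has volume at least $s^d\cdot s\delta_e/4\ge\mu_e/8$.

By (1), all supports lie in the set of volume $V$. We shrink the support of every link $f$ to a subset of volume exactly $\mu_f/8$.

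**Lemma 5.** *The supports of the edges of one size are pairwise disjoint. The supports of the loops of all sizes are pairwise disjoint.*

*Proof.* The support of a loop lies in its plate, which proves the second claim.

Let $p=(q,z)$ be in the support of an edge $e$, carried by $P$. Suppose that another plate of size $s$ has $q$ in its core and has its midplane above that of $P$ over $q$. Its slope is not in $A_e$, so by Lemma 3 it is more than $s\delta_e/2$ higher, and hence above $p$.

Thus, among the plates of size $s$ whose core contains $q$, the plate $P$ has the highest midplane below $p$. So $p$ determines $P$, and the height of $p$ above $P$ determines $\delta_e$. These determine $A_e$. Finally, $v_e$ is the vertex of $A_e$ closest to the root, and so $e$ is determined. ∎

**Theorem 6.** *The links of one size have total weight $O(V)$, and the plates of that size can be packed into columns of cost $O(V)$.*

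*Proof.* By Lemma 5, the total weight is at most $16V+O(1)$. Now apply Lemma 4 to $\Gamma$. ∎

This is essentially the result of [5]. Plates of size at most $n^{-1/d}$ can each have their own column, at total cost $O(1)$, and we ignore them from now on. Only $O(\log n)$ sizes remain, so Theorem 6 gives an $O(\log n)$-approximation.

## 4 Supports of Different Sizes

Set
$$\Lambda=10d+60+\log_2n,\qquad K=\Lambda^3.$$
In this section and the next, we consider a *separated* set of plates, meaning that its sizes $s_1>s_2>\cdots$ satisfy $s_j\ge Ks_{j+1}$. The plates and links of size $s_j$ form *level* $j$, with tree $T_j$ and closed walk $\Gamma_j$. Later levels thus have smaller plates. We write $s_f$ for the size belonging to a link $f$.

Let $M$ be the total weight of all links. There are $O(\Lambda)$ levels, so Theorem 6 gives
$$M=O(\Lambda V).\tag{2}$$
We can therefore afford to give up on an $O(1/\Lambda)$ fraction of the weight.

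A loop is *good* if it is not thin. An edge $e$ is *good* if it satisfies the following conditions:

- **(G1)** $e$ is not thin.
- **(G2)** The cluster $A_e$ has diameter at most $\Lambda^2\delta_e$.
- **(G3)** The slope $v_e$ has distance at least $K\delta_e$ from every slope of an earlier level.

**Lemma 7.** *The links that are not good have total weight $O(V)$.*

*Proof.* Thin links contribute $O(1)$. Every other edge has $1/n<\tau_e\le2c$, so on each level $\delta_e$ takes $O(\Lambda)$ values.

Fix a level $j$ and a value $\delta$, and consider the edges of level $j$ with $\delta_e=\delta$. Their clusters are distinct components of one forest. In particular, their points $v_e$ are more than $\delta$ apart.

A cluster that violates (G2) spans a subtree of length more than $\Lambda^2\delta$. The edges with such clusters therefore have total length at most $2|T_j|/\Lambda^2$. Summing over $\delta$ and $j$ gives weight $O(M/\Lambda)$.

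For (G3), fix also a level $k<j$. By walking around $T_k$, we can cover its vertices by $O(1+|T_k|/(K\delta))$ balls of radius $K\delta$. Each concentric ball of twice the radius contains $O(K^d)$ of the points $v_e$. Hence the edges that violate (G3) because of level $k$ have weight
$$O\big(s_j^{d+1}(K^d\delta+K^{d-1}|T_k|)\big).$$
Summing over the $O(\Lambda)$ powers of two $\delta\le2c/s_j$ gives
$$O\big(K^ds_j^d+\Lambda K^{d-1}s_j^{d+1}|T_k|\big).$$
Since $s_j\le K^{k-j}s_k$, the sum over $j>k$ is $O(s_k^d+\Lambda K^{-2}s_k^{d+1}|T_k|)$. The sum over $k$ is then $O(1+M/\Lambda)$, and the claim follows from (2). ∎

**Lemma 8.** *Let $e$ be a good edge and $f$ a good link of a different level, and suppose that their supports intersect.*

1. *If $f$ is an edge of a later level, then $s_f\|v_e-v_f\|\le4\tau_e$ and $\tau_f\le8\tau_e/K$.*
2. *If $f$ is a loop, then it belongs to a later level, $s_f\|v_e-v_f\|\le4\tau_e$, and $\tau_f\le\tau_e$.*

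*Proof.* Let $p$ be a common point. Let $P$ be the plate that carries $p$ for $e$, and let $b$ be its slope. Its midplane is at most $\tau_e/2$ below $p$. If $f$ belongs to a later level, then (G2) gives
$$s_f\|b-v_e\|\le\Lambda^2\tau_e/K\le\tau_e.\tag{3}$$

Suppose that $f$ is an edge of a later level, and let $b'$ be the slope of the plate that carries $p$ for $f$. The midplane of that plate is at most $\tau_f/2$ below $p$, so Lemma 3 gives $s_f\|b-b'\|\le\tau_e+\tau_f$. By (G2), $s_f\|b'-v_f\|\le\Lambda^2\tau_f$. Together with (3), we obtain
$$s_f\|v_e-v_f\|\le2\tau_e+(\Lambda^2+1)\tau_f.$$
On the other hand, (G3) for $f$ gives $s_f\|v_e-v_f\|\ge K\tau_f/2$. Since $K\ge4(\Lambda^2+1)$, the term $(\Lambda^2+1)\tau_f$ is at most half of $s_f\|v_e-v_f\|$. Both claims follow.

Now suppose that $f$ is a loop. The vertical line through $p$ stays in the plate of $f$ for a distance of at least $\tau_f/2$ on both sides of $p$. This plate is disjoint from $P$, so $\tau_f\le\tau_e$. The two midplanes are thus at vertical distance at most $\tau_e$, and Lemma 3 gives
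$$\min\{s_e,s_f\}\,\|b-v_f\|\le2\tau_e.$$
If $s_e<s_f$, then $\|v_e-v_f\|\le\Lambda^2\delta_e+2|e|<K\delta_e$, contradicting (G3) for $e$. So $f$ belongs to a later level, and adding (3) completes the proof. ∎

For a good edge $e$ and a later level $j$, let the *reach* $\rho_j(e)$ be the power of two with
$$\frac{\tau_e}{2\Lambda s_j}<\rho_j(e)\le\frac{\tau_e}{\Lambda s_j}.$$
A link $f$ of level $j$ *fits* $e$ if $|f|\le\rho_j(e)$ and $\|v_e-v_f\|\le\rho_j(e)$.

A *plan* assigns an amount $x(e,f)\ge0$ to each such pair, subject to
$$\sum_fx(e,f)\le\mu_e\quad\text{for all }e,\qquad\sum_ex(e,f)\le\mu_f\quad\text{for all }f.$$
Its *value* $|x|$ is the sum of all amounts. Finding a plan of maximum value is a bipartite maximum flow problem.

**Lemma 9.** *A plan of maximum value satisfies $M-|x|=O(V)$.*

*Proof.* For a point $p$, list the good links whose supports contain $p$. We put the edges first, in order of level, and then the loop, if there is one. By Lemmas 5 and 8, the edges have distinct levels, there is at most one loop, and no edge has a later level than the loop. If the last edge has the same level as the loop, we drop that edge. The levels in the list now strictly increase.

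Let $e,f,g$ be three consecutive entries, so that $e$ and $f$ are edges. By Lemma 8,
$$\tau_g\le\tau_f\le\frac{8\tau_e}K\qquad\text{and}\qquad s_g\|v_e-v_g\|\le\frac{s_g}{s_f}\,4\tau_e+4\tau_f\le\frac{36\tau_e}K.$$
Since $K\ge72\Lambda$, the link $g$ fits $e$.

At the point $p$, we assign each entry to the entry two places before it. This leaves at most three good links unassigned, counting the dropped edge. Let $x(e,g)$ be eight times the volume of the set of points at which $g$ is assigned to $e$. The support of a link $f$ has volume $\mu_f/8$, so $x$ is a plan. Its value falls short of the total weight of the good links by at most $24V$. Now apply Lemma 7. ∎

## 5 An $O(\log\log n)$-Approximation

A plan may scatter the steps of a walk over many gaps, while we can only stack connected pieces. To reconnect pieces we use the following standard fact [9, 12].

**Lemma 10.** *Suppose that the $2m$ endpoints of $m$ walks lie in a set of diameter $(d+4)\rho$. We can find at most $3m$ steps between these endpoints that connect all of them, such that the degree of each point has the parity of its multiplicity as an endpoint. Their total length is at most*
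$$\beta\rho\,(m/\Lambda^2+\Lambda^{2d-2})$$
*for a constant $\beta$.*

*Proof.* Cut a bounding cube into $O(m)$ cubes of side $O(\rho m^{-1/d})$ and visit them in snake order. This gives a tour of length $O(\rho m^{1-1/d})$ through the $2m$ endpoints, listed with multiplicity. Take this tour and a second copy of every other step. Each listed endpoint then has degree three. Steps of length zero can be omitted.

Finally, $m^{1-1/d}$ is at most $m/\Lambda^2$ if $m\ge\Lambda^{2d}$, and at most $\Lambda^{2d-2}$ otherwise. ∎

We call this set of steps a *patch*.

**The algorithm.** We compute a plan $x$ of maximum value and process the levels in order. Consider level $j$, and write $s=s_j$. Every step of the earlier walks already has its gap. The *hosts* are the two copies of each good edge of an earlier level.

We maintain a closed walk $\Gamma$, initially $\Gamma_j$, and amounts $y(e,g)$ for hosts $e$ and steps $g$ of $\Gamma$. Initially, we put the amount $x(e,f)/s^{d+1}$ on the pair of first copies of $e$ and $f$, and the same amount on the pair of second copies.

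By (G1), the reaches $\rho_j(e)$ take $O(\Lambda)$ values. We perform one *round* for each value $\rho$, in increasing order. The hosts with reach $\rho$ are the *current* hosts. With $\gamma=5d+26$, a round works as follows.

1. **Cut.** Split each maximal run of steps of length at most $\rho$ into *blocks*, ending a block as soon as its length exceeds $\rho$. Take a grid of side $\rho$ in the space of slopes, and assign each block to the cell containing its first vertex. For a cell $U$, let $m_U$ be its number of blocks. Let $y(e,U)$ be the amount that a current host $e$ has on the steps of these blocks, and let $y(U)=\sum_ey(e,U)$. We consider only cells with $y(U)>0$.

2. **Reserve.** Subdivide the base of the gap of each current host into cubes of side $2s$. The part of the gap over one such cube is a *prism*. If its height at the center is $h$, its *nominal length* is $h/(2s)$. For each pair $(e,U)$, reserve unreserved prisms of $e$ one at a time, stopping just before their total nominal length would exceed $y(e,U)$. Let $R(U)$ be the sum of $h/(2s)-\gamma\rho$ over all prisms reserved for $U$.

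3. **Remove.** Let $\pi(U)=\beta\rho(m_U/\Lambda^2+\Lambda^{2d-2})$. For each cell with $R(U)>2\pi(U)+2\rho$, choose blocks of $U$ whose total length lies between $R(U)-\pi(U)-2\rho$ and $R(U)-\pi(U)$. Remove all chosen blocks from $\Gamma$. For each such cell, add a patch for its chosen blocks to what remains. Let the new $\Gamma$ be an Euler circuit of the result.

4. **Hide.** The chosen blocks of $U$, together with a second copy of their patch, form a closed walk. Cut it into pieces and stack them in the prisms reserved for $U$.

5. **Reassign.** Delete the amounts of the current hosts. If another host has an amount on a removed step of $U$, move this amount to the remaining steps of the blocks of $U$.

After the last round, we stack $\Gamma$ in new columns by Lemma 4. We then place each plate of level $j$ in a gap of its loop.

**Lemma 11.** *All steps of the algorithm can be carried out, and the result is a packing.*

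*Proof.* We show that the following hold at the start of each round:

- **(I1)** Every step $g$ of $\Gamma$ satisfies $\sum_ey(e,g)\le|g|$.
- **(I2)** If $y(e,g)>0$, then $|g|\le\rho_j(e)$, and both ends of $g$ are within distance $(d+6)\rho_j(e)$ of $v_e$.

They hold initially by the definition of a plan, with $2\rho_j(e)$ as the distance bound.

In Step 1, every block has length at most $2\rho$. The vertices of the blocks of one cell therefore form a set of diameter at most $(d+4)\rho$. By (I2), all amounts of current hosts lie on steps of blocks, and each current host contributes to $O(1)$ cells.

In Step 2, the volume of a prism is $2^{d+1}s^{d+1}$ times its nominal length. Reassigning never changes the total amount of a host. So the volume requested from $e$, over all levels and cells, is at most $2^{d+1}\sum_fx(e,f)\le2^{d+1}\mu_e$, which is the volume of its gap. The sizes are decreasing powers of two, so the unreserved part of the base is always a union of cubes of the present subdivision. Hence we cannot run out of prisms while a request is unmet.

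By Lemma 4, every nominal length lies between $\Lambda\rho/2$ and $3\Lambda\rho$. Note that $\Lambda>2\gamma$. If $n_U$ hosts contribute to $U$, we obtain
$$(1-2\gamma/\Lambda)\,y(U)-3\Lambda\rho\,n_U\ \le\ R(U)\ \le\ y(U).\tag{4}$$

In Step 3, the blocks of $U$ have total length at least $y(U)\ge R(U)$ by (I1). Each has length at most $2\rho$, so the choice is possible. By Lemma 10, all degrees are even after patching. The result is connected, since we can follow the old circuit and bypass each removed block through its patch. Likewise, the chosen blocks of $U$ and their patch form a connected multigraph with even degrees.

In Step 4, the closed walk of $U$ has length at most $R(U)$, and each of its steps has length at most $(d+4)\rho$. Consider a prism reserved for $U$ in the gap of $e$. The slopes of its floor and ceiling are the ends of $e$, and $|e|\le\tau_e/(Ks)\le\rho$. By (I2), every vertex of the walk is within distance $r=(2d+11)\rho$ of both slopes.

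We leave a vertical margin of $2sr$ at the floor and at the ceiling, measured over the center. Any piece of length at most $h/(2s)-2r$ can then be stacked strictly between floor and ceiling. We fill the prisms in turn with longest possible pieces. Until the walk is exhausted, each prism takes length at least
$$h/(2s)-2r-(d+4)\rho=h/(2s)-\gamma\rho.$$
So the whole walk fits.

In Step 5, let $y'$ be the amount of the current hosts on the removed steps of $U$. These steps have total length at most $y(U)$, so by (I1) the other hosts have at most $y(U)-y'$ on them. Deleting the current amounts frees exactly $y(U)-y'$ on the remaining steps of the blocks of $U$. We can thus move the amounts while preserving (I1).

A moved amount lands on a step of length at most $\rho$, and its distance bound grows by at most $(d+4)\rho$. The values $\rho$ of the rounds before that of $e$ are distinct powers of two, so their sum is less than $\rho_j(e)$. This proves (I2).

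Every step of $\Gamma_j$ is eventually stacked exactly once, and so receives a gap. Prisms are reserved only in gaps of edges, and distinct prisms of one gap have disjoint interiors. Hence the gaps of all loops have disjoint interiors. The relative interior of each coin lies in the interior of its own such gap. ∎

**Lemma 12.** *The columns used for a separated set of plates have cost $O(V)$.*

*Proof.* Fix a level $j$. Let $Y_j$ be the initial sum of the amounts $y$, and let $L_j$ be the length of $\Gamma$ after the last round. We have $Y_j\le|\Gamma_j|$.

In Step 3, each cell shortens $\Gamma$ by at least $\max\{0,R(U)-2\pi(U)-2\rho\}$. In particular, $\Gamma$ never gets longer. In a round with value $\rho$, at most $|\Gamma_j|/\rho$ steps are longer than $\rho$, and at most $|\Gamma_j|/\rho$ blocks are longer than $\rho$. Each run has at most one other block. Therefore
$$\sum_Um_U\le2|\Gamma_j|/\rho+1.$$

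The sum $\sum_Un_U$, and hence also the number of cells considered, is at most a constant times the number of current hosts. Over all rounds, the amounts $y(U)$ add up to $Y_j$. Using (4) and summing over the $O(\Lambda)$ rounds, we get
$$L_j\le|\Gamma_j|-Y_j+O\Big(\frac{|\Gamma_j|}{\Lambda}+\Lambda^{2d-2}\sum_e\rho_j(e)\Big),\tag{5}$$
where $e$ ranges over the hosts for level $j$.

We multiply (5) by $s_j^{d+1}$ and sum over $j$. We have
$$\sum_js_j^{d+1}|\Gamma_j|=2M\qquad\text{and}\qquad\sum_js_j^{d+1}Y_j=2|x|.$$
For a fixed host $e$, summing over the later levels gives
$$\sum_js_j^{d+1}\rho_j(e)\le\frac{\mu_e}{\Lambda}\sum_j\Big(\frac{s_j}{s_e}\Big)^d\le\frac{2\mu_e}{\Lambda K^d}.$$
Since $K^d\ge\Lambda^{2d-2}$, Lemma 9 and (2) yield
$$\sum_js_j^{d+1}L_j\le2(M-|x|)+O(M/\Lambda)=O(V).$$
By Lemma 4, the cost of the columns is $O\big(\sum_j(s_j^d+s_j^{d+1}L_j)\big)=O(V)$. ∎

The algorithm runs in polynomial time. There are $O(n)$ links, and each gap has $O(n)$ prisms per level, because all sizes lie between $n^{-1/d}$ and $c$. A round at most triples the number of steps of $\Gamma$, and each level has $O(\log n)$ rounds.

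It remains to remove the assumption that the plates are separated. Let $\alpha$ be the largest number of distinct sizes in an interval $[s,Ks)$. Sizes are powers of two, so $\alpha\le1+\log_2K=O(\log\log n)$. Sort the distinct sizes and deal them cyclically into $\alpha$ groups. Each group is separated, so by Lemma 12 all groups together cost $O(\alpha V)$. With Lemma 2, we obtain our main result.

**Theorem 13.** *For every fixed $d\ge2$, there is a polynomial-time algorithm that packs $n$ coins in $\mathbb R^{d+1}$, of arbitrary radii and prescribed orientations, into a box of volume $O(\log\log n)\cdot\mathrm{OPT}$. This holds both for axis-parallel boxes and for arbitrary convex containers. The factor is $O(1)$ if, after rounding the radii to powers of two, every interval $[r,r\log^3n]$ contains only $O(1)$ distinct radii.*

The same bound holds for convex objects, each given with a coin that it contains and that contains it after a dilation by a constant factor. We simply pack the dilated coins. Examples are balls, cubes, and flat polygons of bounded aspect ratio in $\mathbb R^3$.

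## 6 Conclusions

We have reduced the approximation factor for disks of different radii from $O(\log n)$ to $O(\log\log n)$. This falls short of the constant factor known for unit disks.

Our only nonconstant loss comes from the split into separated groups, which we need for two reasons. First, each level of hiding may waste a small fraction of the gaps it uses, and these losses must be summable over all levels. Second, an edge joining two long clusters can sometimes be replaced by an equally short edge far away. The best position for its gap then depends on the smaller coins, and condition (G2) lets us ignore this choice only because the sizes are far apart. It would be interesting to know whether choosing the spanning trees together with the plan leads to a constant factor.
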